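\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Retr}{Retr}
\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\xD}{\mathbf{D}}
\newcommand{\xE}{\mathbf{E}}
\newcommand{\xF}{\mathbf{F}}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\hxD}{\widehat{\mathbf{D}}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\tbbD}{\widetilde{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\jz}{$\langle\vee,0\rangle$}

\begin{document}

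\title{Lifting retracted diagrams by means of universal cocones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F. Wehrung's lifting theorem for projectable
functors: \emph{under suitable assumptions on products and colimits, a
retracted diagram can be lifted as soon as its unfolding can}. We
describe each vertex of the lifting as the vertex of a universal cocone
of a certain kind. Its construction then involves one object at a time,
no intermediate diagram has to be lifted, and the required equivalence is
a composite of three natural transformations.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Consider a functor $\xF\colon\cA\to\cB$, and the question which diagrams
of~$\cB$ come from diagrams of~$\cA$. One would like to pass from diagrams
that are known to do so to their retracts. The main result of
F. Wehrung~\cite[Theorem~6.3]{RetLift} tells how. If a diagram~$\xD$,
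indexed by a category~$\cI$, is a retract of a diagram~$\hxD$, then the
finite powers of~$\hxD$ can be arranged in a diagram indexed by
$\cI\times\omega$, called the \emph{unfolding}. Under certain assumptions
on~$\xF$, a lifting of the unfolding yields a lifting of~$\xD$. The
motivation was Dilworth's Congruence Lattice Problem, later solved in the
negative in F. Wehrung~\cite{CLP}. Our aim is a simpler proof of that
theorem, which appears below, with its original assumptions and
conclusion, as Theorem~\ref{T:Main}.

The proof in~\cite{RetLift} solves two lifting problems in succession.
Starting from a lifting $\seq{\xE_n\mid n\geq1}$ of the unfolding, it
forms quotients $Q_n(X)$ of the objects $\xE_n(X)$, and it makes them into
a lifting of an auxiliary diagram indexed by $\cI\times\omega$. Then it
makes the colimits $\xR(X)=\varinjlim_nQ_n(X)$ into a lifting of~$\xD$.
At each stage there are arrows to define, functoriality to check, and
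isomorphisms to be proved natural. The first stage is an instance of a
later lemma of P. Gillibert and F. Wehrung
\cite[Section~1.5]{GiWe}. Using that lemma gives the shortest earlier
argument known to us; it still has both stages.

Here we do without the auxiliary diagram. Call a morphism with domain
$\xE_n(X)$ \emph{thin}, if its image under~$\xF$ depends only on the first
coordinate of the power $\hxD(X)^n$. We show that $\xR(X)$ is the vertex
of the \emph{universal cocone of thin morphisms} (Lemma~\ref{L:Univ}).
This description does not mention the quotients, which can be forgotten
once existence is proved; no arrow $Q_n(X)\to Q_n(Y)$ is ever defined.
Moreover, the isomorphism $\xD(X)\to\xF\xR(X)$ can be written in terms of
the first leg of the cocone, by a formula that is visibly natural in~$X$.

The construction of the individual object $\xR(X)$, including the
presentation of a retract as the colimit of an iterated idempotent, is due
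to Wehrung \cite[Lemmas~2.3 and~5.1, Section~6]{RetLift}, and our lifting
is isomorphic to his. The simplification lies in the passage from objects
to diagrams. The principle that universal objects depend functorially on
their parameters is classical, see S. Mac Lane~\cite{McLa}, and our
cocones are akin to the final and semi-final lifts of categorical
topology, see W. Tholen~\cite{Thol}. No result of these works is assumed
in the proof of Theorem~\ref{T:Main}.

Sections~\ref{S:Basic} and~\ref{S:Unfold} contain the definitions needed
to state the theorem. The proof occupies Sections~\ref{S:Thin}
and~\ref{S:Lift}, and Section~\ref{S:Con} illustrates it on congruence
semilattices.

\section{Basic concepts}\label{S:Basic}

We keep the terminology of~\cite{RetLift}. Given $\xF\colon\cA\to\cB$, a
functor $\xR\colon\cI\to\cA$ is a \emph{lifting} of $\xD\colon\cI\to\cB$,
if $\xF\xR$ and~$\xD$ are naturally isomorphic. As in~\cite{RetLift}, we
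freely make choices indexed by the objects of~$\cI$.

A \emph{cocone} with vertex~$A$ over a sequence of morphisms
$s_n\colon E_n\to E_{n+1}$ (for $n\geq1$) is a family of \emph{legs}
$u_n\colon E_n\to A$ with $u_n=u_{n+1}\circ s_n$ for all~$n$. Colimits of
such sequences are called \emph{directed $\omega$-colimits}.

The category $\Retr(\cB,\cB)$ has as objects the quadruples
$\seq{B,C,\eps,\mu}$, with $\eps\colon B\to C$ and $\mu\colon C\to B$
in~$\cB$ and $\mu\circ\eps=\id_B$. Its morphisms
$\seq{B,C,\eps,\mu}\to\seq{B',C',\eps',\mu'}$ are the pairs of morphisms
$f\colon B\to B'$, $g\colon C\to C'$ with $g\circ\eps=\eps'\circ f$ and
$\mu'\circ g=f\circ\mu$. Taking first components defines the
\emph{projection functor} $\Pi\colon\Retr(\cB,\cB)\to\cB$.

A morphism is a \emph{projection}, if it is one of the two canonical
morphisms of some binary product.

\begin{definition}[{\cite[Definition~3.2]{RetLift}}]\label{D:Wit}
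Let $\xF\colon\cA\to\cB$ be a functor, let $E$ be an object of~$\cA$, and
let $p\colon\xF(E)\to B$. A \emph{projectability witness} for~$p$ consists
of an epic $a\colon E\to Q$ and an isomorphism $\zeta\colon\xF(Q)\to B$,
with $p=\zeta\circ\xF(a)$, such that the following holds:
\begin{itemize}
\item[(W)] whenever $u\colon E\to A$ and $v\colon\xF(Q)\to\xF(A)$ satisfy
$\xF(u)=v\circ\xF(a)$, some $g\colon Q\to A$ satisfies $u=g\circ a$ and
$\xF(g)=v$.
\end{itemize}
The functor~$\xF$ is \emph{projectable}, if all projections
$\xF(E)\to B$ have projectability witnesses.
\end{definition}

Note that an isomorphism $p\colon\xF(E)\to B$ always has a witness, namely
$\seq{\id_E,p}$.

\section{The unfolding as a sequence of functors}\label{S:Unfold}

Let $\cB$ have nonempty finite products. A functor
$\bbD\colon\cI\to\Retr(\cB,\cB)$ amounts to functors $\xD=\Pi\bbD$
and~$\hxD$ from~$\cI$ to~$\cB$, with natural transformations
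$\eps\colon\xD\to\hxD$ and $\mu\colon\hxD\to\xD$ such that
$\mu\circ\eps=\id$. We put $\rho=\eps\circ\mu$; so $\rho\circ\rho=\rho$
and $\mu\circ\rho=\mu$.

The product of two functors from~$\cI$ to~$\cB$ is formed objectwise. Its
action on morphisms is the one that makes both projections natural, and a
family of morphisms into it is natural if{f} its composites with both
projections are. Put $\hxD^1=\hxD$ and $\alpha_1=\id_{\hxD}$, and let
$\hxD^{n+1}$ be the product of~$\hxD$ and~$\hxD^n$, with projections
$\alpha_{n+1}\colon\hxD^{n+1}\to\hxD$ and
$\pi_{n+1}\colon\hxD^{n+1}\to\hxD^n$. Define natural transformations
$\sigma_n\colon\hxD^n\to\hxD^{n+1}$ by
\begin{equation}\label{Eq:sigma}
 \alpha_{n+1}\circ\sigma_n=\rho\circ\alpha_n,\qquad
 \pi_{n+1}\circ\sigma_n=\id.
\end{equation}
A functor defined on $\cI\times\omega$ is the same thing as a sequence of
functors defined on~$\cI$, each with a natural transformation to the next.
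The \emph{unfolding} $\tbbD\colon\cI\times\omega\to\cB$ of~$\bbD$,
introduced in \cite[Section~4]{RetLift}, is the sequence
\[
 \hxD^1\xrightarrow{\ \sigma_1\ }\hxD^2\xrightarrow{\ \sigma_2\ }
 \hxD^3\xrightarrow{\ \sigma_3\ }\cdots.
\]

\section{The universal thin cocone}\label{S:Thin}

In this section and the next, we keep the data of Section~\ref{S:Unfold}.
We also fix a category~$\cA$ with directed $\omega$-colimits, a
projectable functor $\xF\colon\cA\to\cB$ preserving them, and a lifting
of~$\tbbD$. The latter consists of functors $\xE_n\colon\cI\to\cA$ and
natural transformations $s_n\colon\xE_n\to\xE_{n+1}$, with natural
isomorphisms $\eta_n\colon\xF\xE_n\to\hxD^n$ such that
$\eta_{n+1}\circ\xF(s_n)=\sigma_n\circ\eta_n$. Consider the natural
transformations
\[
 p_n=\alpha_n\circ\eta_n\colon\xF\xE_n\to\hxD.
\]
Then $p_1$ is invertible, the components of~$p_n$ are projections for
$n\geq2$, and, by~\eqref{Eq:sigma},
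\begin{equation}\label{Eq:p}
 p_{n+1}\circ\xF(s_n)=\rho\circ p_n.
\end{equation}
Components at an object~$X$ of~$\cI$ are denoted by a superscript.

\begin{definition}\label{D:Thin}
A morphism $u\colon\xE_n(X)\to A$ of~$\cA$ is \emph{thin}, if
$\xF(u)=v\circ p_n^X$ for some $v\colon\hxD(X)\to\xF(A)$. A \emph{thin
cocone at~$X$} is a cocone over $\seq{s_n^X\mid n\geq1}$ with thin legs.
A thin cocone $\seq{r_n}$ at~$X$ is \emph{universal}, if every thin cocone
at~$X$ equals $\seq{g\circ r_n}$ for a unique morphism~$g$.
\end{definition}

\begin{lemma}\label{L:Univ}
At every object~$X$ of~$\cI$ there is a universal thin cocone
$\seq{r_n^X\colon\xE_n(X)\to\xR(X)}$, and
\begin{equation}\label{Eq:delta}
 \delta^X=\xF(r_1^X)\circ(p_1^X)^{-1}\circ\eps^X
\end{equation}
is an isomorphism from $\xD(X)$ to $\xF\xR(X)$.
\end{lemma}

\begin{proof}
As $X$ is fixed, we omit the superscripts. Choose a projectability witness
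$\seq{a_n,\zeta_n}$ for each~$p_n$, with $a_n\colon\xE_n(X)\to Q_n$.
By~\eqref{Eq:p},
\[
 \xF(a_{n+1}\circ s_n)=\zeta_{n+1}^{-1}\circ p_{n+1}\circ\xF(s_n)
 =(\zeta_{n+1}^{-1}\circ\rho\circ\zeta_n)\circ\xF(a_n),
\]
so (W) provides $q_n\colon Q_n\to Q_{n+1}$ with
\begin{equation}\label{Eq:q}
 q_n\circ a_n=a_{n+1}\circ s_n,\qquad
 \xF(q_n)=\zeta_{n+1}^{-1}\circ\rho\circ\zeta_n.
\end{equation}
Let $\seq{t_n\colon Q_n\to\xR(X)}$ be a colimit cocone over $\seq{q_n}$,
and put $r_n=t_n\circ a_n$.

By (W) and the equality $p_n=\zeta_n\circ\xF(a_n)$, a morphism with domain
$\xE_n(X)$ is thin if{f} it factors through~$a_n$. As the~$a_n$ are epics,
the first equation of~\eqref{Eq:q} shows that
$\seq{g_n}\mapsto\seq{g_n\circ a_n}$ is a bijection from the cocones over
$\seq{q_n}$ onto the thin cocones at~$X$. It sends $\seq{g\circ t_n}$ to
$\seq{g\circ r_n}$, so $\seq{r_n}$ is a universal thin cocone.

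Since $\xF$ preserves directed $\omega$-colimits, the second equation
of~\eqref{Eq:q} shows that $\seq{\xF(t_n)\circ\zeta_n^{-1}}$ is a colimit
cocone over
\[
 \hxD(X)\xrightarrow{\ \rho\ }\hxD(X)\xrightarrow{\ \rho\ }
 \hxD(X)\xrightarrow{\ \rho\ }\cdots.
\]
So is the constant cocone~$\mu$. Indeed, any cocone $\seq{c_n}$ satisfies
$c_n=c_{n+2}\circ\rho\circ\rho=c_{n+2}\circ\rho=c_{n+1}$, whence
$c_n=c_1\circ\rho=(c_1\circ\eps)\circ\mu$; and this factorization
through~$\mu$ is unique, because $\mu\circ\eps=\id$. Therefore the
comparison morphism $\xF(t_1)\circ\zeta_1^{-1}\circ\eps$ between these two
colimits is an isomorphism. It equals~$\delta^X$, for
$\xF(r_1)=\xF(t_1)\circ\zeta_1^{-1}\circ p_1$.
\end{proof}

\section{The lifting of $\xD$}\label{S:Lift}

Let $f\colon X\to Y$ in~$\cI$. As the~$s_n$ are natural, the morphisms
$r_n^Y\circ\xE_n(f)$ form a cocone over $\seq{s_n^X}$. As the~$p_n$ are
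natural, this cocone is thin: if $\xF(r_n^Y)=v\circ p_n^Y$, then
$\xF(r_n^Y\circ\xE_n(f))=v\circ\hxD(f)\circ p_n^X$. Hence exactly one
morphism $\xR(f)\colon\xR(X)\to\xR(Y)$ satisfies
\begin{equation}\label{Eq:R}
 \xR(f)\circ r_n^X=r_n^Y\circ\xE_n(f),\quad\text{for all }n\geq1.
\end{equation}
The morphisms $\id_{\xR(X)}$ and $\xR(g)\circ\xR(f)$ satisfy the equations
that characterize $\xR(\id_X)$ and $\xR(g\circ f)$, so $\xR$ is a functor.
By~\eqref{Eq:R}, $r_1\colon\xE_1\to\xR$ is natural. Thus the
isomorphisms~\eqref{Eq:delta} are the components of the natural
transformation
\[
 \xD\xrightarrow{\ \eps\ }\hxD\xrightarrow{\ p_1^{-1}\ }\xF\xE_1
 \xrightarrow{\ \xF(r_1)\ }\xF\xR,
\]
and $\xR$ lifts~$\xD$. This proves Wehrung's theorem.

\begin{theorem}\label{T:Main}
Let $\cA$ be a category with directed $\omega$-colimits, let $\cB$ be a
category with nonempty finite products, and let $\xF\colon\cA\to\cB$ be a
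projectable functor that preserves directed $\omega$-colimits. For every
category~$\cI$ and every functor $\bbD\colon\cI\to\Retr(\cB,\cB)$ whose
unfolding~$\tbbD$ can be lifted with respect to~$\xF$, the functor
$\Pi\bbD$ can be lifted with respect to~$\xF$.\qed
\end{theorem}

\section{Thin morphisms for the compact congruence functor}\label{S:Con}

Let $\cV$ be a variety of algebras and let $\cS$ be the category of
\jz-semilattices. The category~$\cV$ has directed colimits, and they are
preserved by the functor $\Conc\colon\cV\to\cS$ that sends an algebra to
its semilattice of compact congruences.

This functor is projectable; we recall the argument of
\cite[Lemma~7.1]{RetLift}. Identify $\Conc E$ with a product $S\times S'$,
with first projection~$p$. Let $\theta$ be the union of the directed set
$\{0\}\times S'$ of congruences, and let $a\colon E\to E/\theta$ be the
quotient map. For compact congruences $x$ and~$y$, we have
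$x\subseteq y\vee\theta$ if{f} $x\subseteq y\vee z$ for some
$z\in\{0\}\times S'$, that is, if{f} $p(x)\leq p(y)$. So the
surjections~$p$ and $\Conc a$ have the same kernel, and
$p=\zeta\circ\Conc a$ for an isomorphism~$\zeta$. If
$\Conc u=v\circ\Conc a$, then $\Conc u$ sends all compact congruences
below~$\theta$ to zero, so $u=g\circ a$ for some~$g$; and $\Conc g=v$,
because $\Conc a$ is surjective.

In this setting, then, $p_n^X$ determines a congruence~$\theta_n$ of
$\xE_n(X)$, and a homomorphism is thin if{f} its kernel
contains~$\theta_n$. By its universal property, $\xR(X)$ is the quotient
of $\varinjlim_n\xE_n(X)$ by the congruence generated by the images of
the~$\theta_n$.

The prototype application in~\cite{RetLift} needs, in addition, the
following result of F. Wehrung~\cite{Ultra}: there is a functor~$\Phi$
from finite distributive \jz-semilattices to finite Boolean ones, both
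with \jz-embeddings as morphisms, with \jz-homomorphisms
$S\to\Phi(S)\to S$, natural in~$S$, whose composite is the identity.

\begin{corollary}[{\cite[Theorem~7.4(ii)]{RetLift}}]
Suppose that $\Conc\colon\cV\to\cS$ lifts all lattice-indexed diagrams of
finite Boolean \jz-semilattices and \jz-embeddings. Then it lifts all
lattice-indexed diagrams of finite distributive \jz-semilattices and
\jz-embeddings.
\end{corollary}

\begin{proof}
A diagram~$\xD$ of the second kind, indexed by~$\cI$, is a retract of
$\hxD=\Phi\xD$. The unfolding is indexed by the lattice $\cI\times\omega$,
and its vertices are finite and Boolean. Its arrows are embeddings, being
composites of powers of embeddings and of the left invertible
maps~$\sigma_n^X$. So it has a lifting, and Theorem~\ref{T:Main} applies.
\end{proof}

\section{Concluding remarks}\label{S:Concl}

Since quotients attached to different objects of~$\cI$ are never compared,
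the proof gives slightly more than Theorem~\ref{T:Main}. Instead of
projectability, it is enough that for each~$X$ the set~$N_X$ of all~$n$
for which $p_n^X$ has a witness be infinite; no relation between the
sets~$N_X$ is required. Indeed, by~\eqref{Eq:p}, if one leg of a cocone is
thin, then so are all earlier legs. Hence thin cocones at~$X$ can be
identified with thin cocones over the subsequence indexed by~$N_X$. That
subsequence starts at~$1$, and it still satisfies~\eqref{Eq:p}, as $\rho$
is idempotent. The proof of Lemma~\ref{L:Univ} applies to it, and
Section~\ref{S:Lift} is unchanged.

On the other hand, neither of the two ingredients of Lemma~\ref{L:Univ},
colimits and quotients, can be omitted. Let $\cB=\cS$, let $\cI$ be the
category with one morphism, and let $\xD$ be the three-element chain,
viewed as a retract of $\hxD=\{0,1\}^2$. The inclusion into~$\cS$ of the
full subcategory of finite Boolean semilattices is projectable, and it
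lifts~$\tbbD$ but not~$\xD$. Next, let $\cA$ be the chain $\omega+1$, and
let $\xF$ extend~$\tbbD$ by its colimit. Then all assumptions of
Theorem~\ref{T:Main} other than projectability hold, while no value
of~$\xF$ has exactly three elements.

\end{document}
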